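\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\title{Strong immersions with short paths in tournaments}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gir\~ao and Hancock proved that every tournament on $Ck$ vertices contains a strong $1$-immersion of a transitive tournament on $k$ vertices, with a constant $C$ exceeding $10^{14}$. We show that $C=9$ suffices. We also show that the optimal constant in their theorem is larger than $2.19$. Thus their conjecture that $(2+o(1))k$ vertices force a $1$-immersion becomes false if the immersion is required to be strong. Finally, we lower from $59k$ to $3k-6$ the minimum out-degree known to force a strong $2$-immersion of a complete digraph on $k$ vertices in a tournament.
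\end{abstract}

\maketitle

\section{Introduction}

An \emph{immersion} of a graph or digraph $H$ in $G$ represents the vertices of $H$ by distinct \emph{branch} vertices of $G$, and the edges of $H$ by edge-disjoint paths between the corresponding branch vertices. In a digraph, each path must follow the direction of the edge it represents. The immersion is \emph{strong} if no path has a branch vertex in its interior, and it is a \emph{$t$-immersion} if each path has at most $t+1$ edges. DeVos, Dvo\v{r}\'ak, Fox, McDonald, Mohar and Scheide~\cite{DeVos} proved that a minimum degree linear in $k$ forces an immersion of $K_k$ in a graph. For digraphs, Lochet~\cite{Lochet} showed that large minimum out-degree forces an immersion of a given transitive tournament, and Gir\~ao and Letzter~\cite{GL} obtained a linear bound for immersions of complete digraphs in Eulerian digraphs.

In a tournament, transitive structures appear without any assumption on the degrees. Dragani\'c, Munh\'a Correia, Sudakov and Yuster~\cite{DMSY} found a $1$-subdivision of the transitive tournament on $k$ vertices in every tournament of order $(2+o(1))k^2$. Gir\~ao and Hancock~\cite{GH} took up the same question for immersions. Write $f(k)$ for the least $n$ such that every tournament on $n$ vertices contains a $1$-immersion of a transitive tournament on $k$ vertices, and define $f_s(k)$ in the same way for strong $1$-immersions. The main theorem of~\cite{GH} is that $f_s(k)=O(k)$, and the constant in its proof is $50e\cdot 4^{20}>10^{14}$. We know of no later improvement. Our first result replaces this constant by $9$.

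\begin{theorem}\label{thm:upper}
Every tournament on $n\geq 1$ vertices contains a strong $1$-immersion of a transitive tournament on more than $n/9$ vertices. In particular, $f(k)\leq f_s(k)\leq 9k-9$ for all $k\geq 2$.
\end{theorem}

The only previous lower bound that we know of is $f_s(k)\geq f(k)\geq 2k-2$, observed in~\cite{GH}. It holds because a regular tournament of order $2k-3$ has no vertex of out-degree $k-1$. Gir\~ao and Hancock conjectured that $f(k)=(2+o(1))k$, which makes $2$ the natural candidate for the optimal constant in their theorem as well. Our second result rules this out.

\begin{theorem}\label{thm:lower}
The limit $c:=\lim_{k\to\infty}f_s(k)/k$ exists, and
\[
c\geq 1+\kappa_0>2.19,
\]
where $\kappa_0=1.191\ldots$ is the real root of $2\kappa^3=2\kappa+1$.
\end{theorem}

Hence $2.19<c\leq 9$. The proof of Theorem~\ref{thm:lower} uses strongness in an essential way, and we do not settle the conjecture for $f$ itself. We return to it in Section~\ref{sec:conclusion}.

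The lower bound comes from a link with a matching version of Seymour's second neighbourhood problem. Bai, Li and Park~\cite{BLP} asked whether every tournament has a vertex whose out-neighbourhood can be matched into its second out-neighbourhood. Dzitsoev found a counterexample on $36$ vertices, which is presented in~\cite{BLP}. We show that any such counterexample implies $c>2$. We then develop Dzitsoev's example into a family in which Hall's condition fails at every vertex by a factor close to $\kappa_0$.

Gir\~ao and Hancock also proved that a tournament with minimum out-degree at least $59k$ contains a strong $2$-immersion of a complete digraph on $k$ vertices. They noted that minimum out-degree $k-2$ is not enough, and that the paths cannot be made shorter. We improve their bound by a short direct argument.

\begin{theorem}\label{thm:complete}
For $k\geq 3$, every tournament $T$ with $\delta^+(T)\geq 3k-6$ contains a strong $2$-immersion of a complete digraph on $k$ vertices.
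\end{theorem}

\subsection{Notation and organisation}

We write $uv$ for an edge directed from $u$ to $v$, and $X\to Y$ if $xy$ is an edge for all $x\in X$ and $y\in Y$. The out- and in-neighbourhoods of $v$ are $N^+(v)$ and $N^-(v)$, their sizes are $d^+(v)$ and $d^-(v)$, and $\delta^+(T)$ is the minimum out-degree of $T$. The order of $T$ is $|T|$, and $T[X]$ is the subtournament induced by $X$. If $w$ assigns weights to vertices, then $w(X):=\sum_{x\in X}w(x)$.

Sections~\ref{sec:upper}, \ref{sec:lower} and~\ref{sec:complete} contain the proofs of Theorems~\ref{thm:upper}, \ref{thm:lower} and~\ref{thm:complete}, respectively. Section~\ref{sec:conclusion} discusses what remains open.

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

We begin with an outline. The framework is that of Gir\~ao and Hancock~\cite{GH}. One orders the vertices by decreasing out-degree, samples the branch vertices at random, discards some of them, and greedily replaces each backward edge by a forward path of length $2$.

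The gain comes from the choice of what to discard. We rank all edges of the tournament by the number of directed paths of length $2$ from their tail to their head. A single inequality for each backward edge then ensures that the greedy procedure succeeds, and we discard one vertex for each edge that violates it. The ranks of the edges at a vertex are governed by the score sequence of its in- or out-neighbourhood. This lets us sum the failure probabilities over all edges at once, using the following lemma. Its proof uses only the easy direction of Landau's characterisation of score sequences~\cite{Landau}.

\begin{lemma}\label{lem:scores}
Let $\lambda>1$, and let $q_0\leq q_1\leq\dots\leq q_{m-1}$ be the out-degrees of a tournament on $m$ vertices. Then $i\leq 2q_i$ for every $i$, and
\[
\sum_{i=0}^{m-1}\lambda^{i-2q_i}\leq\frac{\lambda}{\lambda-1}.
\]
\end{lemma}

\begin{proof}
We may assume $m\geq1$. Any $i+1$ vertices span $0+1+\dots+i$ edges. So the vector $y=(q_0,\dots,q_{m-1})$ satisfies $y_0+\dots+y_{m-1}=0+1+\dots+(m-1)$ and
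\begin{equation}\label{eq:landau}
y_i\leq y_{i+1},\qquad y_0+\dots+y_i\geq 0+1+\dots+i\qquad(0\leq i\leq m-2).
\end{equation}
In particular $(i+1)q_i\geq i(i+1)/2$ for all $i$, which is the first assertion.

The real solutions of this system form a bounded polytope, so the convex function $\Phi(y):=\sum_i\lambda^{i-2y_i}$ attains its maximum over them at a vertex $y$ of the polytope. At least $m-1$ of the inequalities in~\eqref{eq:landau} are tight at $y$. The two inequalities with the same index $i$ cannot both be tight. Indeed, if the second is tight, then comparison with the two adjacent partial sums gives $y_i\leq i$ and $y_{i+1}\geq i+1$. Hence exactly one is tight for each $i$.

Cut $\{0,\dots,m-1\}$ after each $i$ for which the second inequality is tight. On each resulting interval $\{h,\dots,j\}$, the coordinates of $y$ are equal and have sum $h+\dots+j$, so they all equal $(h+j)/2$. The interval therefore contributes
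\[
\sum_{i=h}^{j}\lambda^{i-h-j}=\sum_{i=h}^{j}\lambda^{-i}
\]
to $\Phi(y)$. It follows that $\Phi(y)=\sum_{i=0}^{m-1}\lambda^{-i}\leq\lambda/(\lambda-1)$.
\end{proof}

For the rest of this section, $T$ is a tournament on $n$ vertices. For an edge $e=vu$, put
\[
P(e):=N^+(u)\cap N^-(v),\qquad Q(e):=N^+(v)\cap N^-(u),
\]
and let $p(e)$ and $q(e)$ be the sizes of these sets. Thus $P(e)$ consists of the midpoints of the paths of length $2$ from $u$ to $v$. Since $N^+(u)\setminus N^+(v)=P(e)$ and $N^+(v)\setminus N^+(u)=Q(e)\cup\{u\}$, we have
\begin{equation}\label{eq:pq}
p(e)=q(e)+1+d^+(u)-d^+(v).
\end{equation}
Fix a linear order $\prec$ on $E(T)$ along which $q$ is non-decreasing. For $e=vu$, put
\[
A(e):=\{z\in N^-(u): zu\prec e\},\qquad B(e):=\{z\in N^+(v): vz\prec e\},
\]
and let $a(e)$ and $b(e)$ be the sizes of these sets. None of $A(e)$, $B(e)$ and $P(e)$ contains $u$ or $v$, and
\begin{equation}\label{eq:overlap}
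A(e)\cap B(e)\subseteq Q(e),\qquad P(e)\cap\big(A(e)\cup B(e)\big)=\emptyset.
\end{equation}

For fixed $u$, the number $q(zu)$ is the out-degree of $z$ in $T[N^-(u)]$, and the edges entering $u$, listed according to $\prec$, have $a(e)=0,1,2,\dots$. Likewise, for fixed $v$, the number $q(vz)$ is the in-degree of $z$ in $T[N^+(v)]$, and the edges leaving $v$ have $b(e)=0,1,2,\dots$. Apply Lemma~\ref{lem:scores} to every $T[N^-(u)]$ and to the reverse of every $T[N^+(v)]$. We obtain $a(e),b(e)\leq 2q(e)$ for all $e$, and, for every $\lambda>1$,
\begin{equation}\label{eq:sum}
\sum_{e\in E(T)}\frac{\lambda^{a(e)-2q(e)}+\lambda^{b(e)-2q(e)}}{2}\leq\frac{\lambda n}{\lambda-1}.
\end{equation}

Given a linear order $<$ on $V(T)$, call an edge $vu$ \emph{backward} if $u<v$. Given $S\subseteq V(T)$, call an edge $e$ \emph{crowded} if
\[
|S\cap A(e)|+|S\cap B(e)|+|S\cap P(e)|\geq p(e).
\]

\begin{lemma}\label{lem:greedy}
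If no backward edge of $T[S]$ is crowded, then $S$ is the set of branch vertices of a strong $1$-immersion of a transitive tournament.
\end{lemma}

\begin{proof}
We join $u$ to $v$ for all $u<v$ in $S$. If $uv$ is an edge, we use that edge. We then go through the backward edges $e=vu$ of $T[S]$ in the order $\prec$. For each, we look for $z\in P(e)\setminus S$ such that neither $uz$ nor $zv$ has been used, and we add the path $uzv$.

An edge from $u$ to $V(T)\setminus S$ can have been used only by a path starting at $u$, and such a path was chosen for an earlier edge $yu$ with $y\in S\cap A(e)$. So at most $|S\cap A(e)|$ of these edges have been used. In the same way, at most $|S\cap B(e)|$ edges from $V(T)\setminus S$ to $v$ have been used. As $e$ is not crowded, $|P(e)\setminus S|$ exceeds the sum of these two numbers, and a suitable $z$ exists.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
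Order $V(T)$ by decreasing out-degree, ordering each class of vertices of equal out-degree uniformly at random. Independently, form $S$ by including each vertex independently with probability $\rho:=2/15$. Set
\[
t:=1.9,\qquad \beta:=1+\rho(t-1)=1.12,\qquad \alpha:=1+\rho(t^2-1)=1.348.
\]
If $\xi$ is the indicator of the event that a given vertex lies in $S$, then $\mathbb{E}[t^{\xi}]=\beta$ and $\mathbb{E}[t^{2\xi}]=\alpha$. Since $\beta^2=1.2544$ and $\alpha\beta^3=1.893\ldots<t$, we have
\begin{equation}\label{eq:constants}
1\leq\alpha/\beta^2\leq t/\beta^5.
\end{equation}

\begin{claim}\label{cl:edge}
Every edge $e$ satisfies
\[
\mathbb{P}[e\text{ is backward and crowded}]\leq\frac{\beta^{a(e)+b(e)-4q(e)}}{t^2\beta}.
\]
\end{claim}

\begin{proof}[Proof of Claim~\ref{cl:edge}]
Let $e=vu$, and drop $e$ from the notation. Being backward and being crowded are independent events. If $d^+(u)<d^+(v)$, then $e$ is never backward. By~\eqref{eq:pq}, two cases remain:
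\begin{enumerate}
\item[(i)] $d^+(u)=d^+(v)$, so that $p=q+1$ and $e$ is backward with probability $1/2$;
\item[(ii)] $d^+(u)>d^+(v)$, so that $p\geq q+2$.
\end{enumerate}

Suppose first that $q=0$. Then $a=b=0$, and $e$ is crowded precisely when $P\subseteq S$. The probability in question is $\rho/2$ in case~(i) and at most $\rho^2$ in case~(ii). Both are less than $1/(t^2\beta)=0.247\ldots$.

Now suppose that $q\geq1$. Let $r:=2$ in case~(i) and $r:=3$ in case~(ii). Then $p\geq r$, so we may fix $P_0\subseteq P$ of size $r$. For every integer $j$ we have
\[
\mathbb{P}[|S\cap P_0|\geq j]\leq t^{-j}.
\]
This is trivial for $j\leq0$, and for $j\geq1$ the probability is at most $(3\rho)^j=(2/5)^j$. Put
\[
Z:=|S\cap A|+|S\cap B|+|S\cap(P\setminus P_0)|.
\]
By~\eqref{eq:overlap}, $Z$ is independent of $S\cap P_0$. The only vertices counted twice in $Z$ are those of $A\cap B$, and $h:=|A\cap B|$ is at most $q$. Conditioning on $Z$ and then using~\eqref{eq:constants}, we get
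\begin{align*}
\mathbb{P}[e\text{ is crowded}]&\leq\mathbb{E}\big[t^{Z-p}\big]
=t^{-p}\beta^{a+b+p-r}(\alpha/\beta^2)^{h}\\
&\leq t^{-p}\beta^{a+b+p-r}(t/\beta^5)^{q}
=\beta^{a+b-4q}\cdot\beta^{-r}(\beta/t)^{p-q}.
\end{align*}
In case~(i) the factor $\beta^{-r}(\beta/t)^{p-q}$ equals $1/(t\beta)$. Multiplying by the probability that $e$ is backward gives $1/(2t\beta)\leq1/(t^2\beta)$. In case~(ii) this factor is at most $\beta^{-3}(\beta/t)^2=1/(t^2\beta)$, because $\beta<t$.
\end{proof}

Call an edge \emph{bad} if it is backward, is crowded, and has both ends in $S$. The last of these events has probability $\rho^2$ and is independent of the pair formed by the other two. With $\lambda:=\beta^2$, the AM--GM inequality gives
\[
\beta^{a(e)+b(e)-4q(e)}\leq\frac{\lambda^{a(e)-2q(e)}+\lambda^{b(e)-2q(e)}}{2}.
\]
By Claim~\ref{cl:edge} and~\eqref{eq:sum}, the expected number of bad edges is therefore at most
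\[
\frac{\rho^2}{t^2\beta}\cdot\frac{\beta^2n}{\beta^2-1}=\frac{1.12}{3.61\cdot0.2544}\,\rho^2n<\frac54\rho^2n.
\]
Obtain $S'$ from $S$ by deleting one end of every bad edge. Then
\[
\mathbb{E}[|S'|]>\rho n\Big(1-\frac54\rho\Big)=\frac{2}{15}\cdot\frac56\,n=\frac n9,
\]
so some outcome has $|S'|>n/9$. An edge that is not crowded with respect to $S$ is not crowded with respect to $S'$. Hence Lemma~\ref{lem:greedy} applies to $S'$ and gives the required immersion. Taking $n=9(k-1)$ gives the second assertion.
\end{proof}

\section{Proof of Theorem~\ref{thm:lower}}\label{sec:lower}

The idea is to substitute a nearly extremal tournament into a fixed weighted tournament. A largest immersion must then have almost the same density of branch vertices in every part. Its first branch vertex has to reach all the others, and we choose the weighted tournament so that there are too few midpoints for this unless the density is well below $1/2$.

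For a non-empty tournament $T$, let $g(T)$ be the largest $k$ such that $T$ contains a strong $1$-immersion of a transitive tournament on $k$ vertices. Put
\[
\gamma:=\inf_T\frac{g(T)}{|T|}.
\]
Theorem~\ref{thm:upper} gives $1/9\leq\gamma\leq1$.

A set $U\subseteq V(T)$ is a \emph{module} if every $z\notin U$ satisfies $\{z\}\to U$ or $U\to\{z\}$. A directed path of length $2$ with both ends in a module has its midpoint there as well. Consequently, in any strong $1$-immersion of a transitive tournament,
\begin{equation}\label{eq:module}
\text{a module $U$ contains at most $g(T[U])$ branch vertices.}
\end{equation}
For a tournament $M$, let $M^{(r)}$ consist of disjoint copies $M_1,\dots,M_r$ of $M$, with $V(M_i)\to V(M_j)$ whenever $i<j$. Each copy is a module of $M^{(r)}$.

\begin{lemma}\label{lem:limit}
We have $f_s(k)/k\to1/\gamma$ as $k\to\infty$.
\end{lemma}

\begin{proof}
The definition of $\gamma$ gives $f_s(k)\leq\lceil k/\gamma\rceil$. For the other direction, fix a tournament $M$, let $k>g(M)$ and set $r:=\lfloor(k-1)/g(M)\rfloor$. By~\eqref{eq:module} we have $g(M^{(r)})\leq r\,g(M)<k$, so $f_s(k)>r|M|$. Thus $\liminf f_s(k)/k\geq|M|/g(M)$ for every $M$.
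\end{proof}

For a vertex $x$ of a tournament and a set $Y\subseteq N^-(x)$, define
\[
Z(x,Y):=\{z\in N^+(x): z\text{ has an out-neighbour in }Y\}.
\]

\begin{lemma}\label{lem:hall}
Let $\kappa>0$, and let $R$ be a non-empty tournament with positive rational vertex weights $w$. Suppose that for every $x\in V(R)$ there is a non-empty set $Y\subseteq N^-(x)$ with $w(Y)\geq\kappa\,w(Z(x,Y))$. Then $1/\gamma\geq1+\kappa$.
\end{lemma}

\begin{proof}
After scaling, we may assume that the weights are integers. Let $W$ be their sum. Given $\varepsilon>0$, choose a tournament $M$ with $g(M)\leq(\gamma+\varepsilon)|M|$. Form $T$ by replacing each $x\in V(R)$ by a copy of $M^{(w(x))}$ on a vertex set $V_x$, with $V_x\to V_y$ whenever $xy\in E(R)$. Then $T$ consists of $W$ copies of $M$, and each of them is a module.

By the definition of $\gamma$, the tournament $T$ contains a strong $1$-immersion of a transitive tournament with at least $\gamma W|M|$ branch vertices. By~\eqref{eq:module}, no copy of $M$ contains more than $(\gamma+\varepsilon)|M|$ of them. So every copy contains at least $\eta|M|$ of them, where $\eta:=\gamma-W\varepsilon$.

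Let $u$ be the branch vertex that represents the source of the transitive tournament, say $u\in V_x$, and let $Y$ be the set provided for $x$. Consider a branch vertex $v\in V_y$ with $y\in Y$. Since $vu$ is an edge, the path from $u$ to $v$ has the form $uzv$. Let $z\in V_{x'}$. As $V_y\to V_x$, we have $x'\notin\{x,y\}$. Thus $xx'$ and $x'y$ are edges of $R$, and $x'\in Z(x,Y)$.

Different choices of $v$ give different midpoints $z$, since the paths are edge-disjoint. None of these midpoints is a branch vertex, since the immersion is strong. Counting them and dividing by $|M|$ gives
\[
\eta\,w(Y)\leq(1-\eta)\,w(Z(x,Y))\leq(1-\eta)\,w(Y)/\kappa.
\]
Hence $\eta(1+\kappa)\leq1$, and we finish by letting $\varepsilon\to0$.
\end{proof}

By Hall's theorem, the reverse of Dzitsoev's tournament~\cite{BLP}, with unit weights, satisfies the hypothesis of Lemma~\ref{lem:hall} for some $\kappa>1$. This already gives $c>2$. The construction below, which is verified from scratch, gives the stated value.

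\begin{proof}[Proof of Theorem~\ref{thm:lower}]
By Lemmas~\ref{lem:limit} and~\ref{lem:hall}, it is enough to construct a suitable weighted tournament $R$ for each rational $\kappa$ with $1<\kappa<\kappa_0$. For such $\kappa$ we have
\[
(\kappa-1)(1+2\kappa+2\kappa^2)-\kappa=2\kappa^3-2\kappa-1<0.
\]
We may therefore choose a positive integer $m$ so large that $\Sigma:=m+2m\kappa+(2m+1)\kappa^2$ satisfies
\begin{equation}\label{eq:Sigma}
(\kappa-1)\Sigma\leq\kappa m.
\end{equation}

For $i\in\mathbb{Z}/3\mathbb{Z}$, let $X_i:=L_i\cup D_i$, where
\[
L_i:=\{\ell_{i,0},\ell_{i,1},\dots,\ell_{i,2m}\},\qquad D_i:=\{s_{i,1},\dots,s_{i,m}\}.
\]
Start with the tournament in which $X_i\to X_{i+1}$ for all $i$, and each $X_i$ is transitive in the order $\ell_{i,0},\dots,\ell_{i,2m},s_{i,1},\dots,s_{i,m}$, with edges directed from earlier to later vertices. To obtain $R$, for every $i$ and every $1\leq r\leq m$, reverse the $2m+1$ edges that enter $s_{i,r}$ from
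\begin{equation}\label{eq:reversed}
\ell_{i-1,0},\dots,\ell_{i-1,r-1}\qquad\text{and}\qquad\ell_{i,0},\dots,\ell_{i,2m-r}.
\end{equation}
Assign the weights
\[
w(s_{i,r}):=1,\qquad w(\ell_{i,j}):=\kappa\quad(0\leq j<2m),\qquad w(\ell_{i,2m}):=(2m+1)\kappa^2.
\]
Then $w(X_i)=\Sigma$ and $w(L_i)=\Sigma-m$. Note that $X_{i-1}\to L_i$ and $L_i\to L_{i+1}$ still hold in $R$. We check the hypothesis of Lemma~\ref{lem:hall} for the two types of vertex.

First let $x=\ell_{i,j}$ with $0\leq j\leq2m$, and take $Y:=X_{i-1}\cup\{\ell_{i,h}:h<j\}$. This is a subset of $N^-(x)$ of weight $\Sigma+j\kappa$. The out-neighbours of $x$ are
\begin{itemize}
\item the vertices $\ell_{i,h}$ with $h>j$, none of which has an out-neighbour in $Y$;
\item the vertices of $L_{i+1}$;
\item the vertices $s_{i+1,r}$ with $r\leq j$ and the vertices $s_{i,r}$ with $r>2m-j$.
\end{itemize}
The last group has $\min\{j,m\}+\max\{j-m,0\}=j$ vertices. So $w(Z(x,Y))\leq\Sigma-m+j$, and~\eqref{eq:Sigma} gives
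\[
\kappa\,w(Z(x,Y))\leq\kappa\Sigma-\kappa m+j\kappa\leq\Sigma+j\kappa=w(Y).
\]

Now let $x=s_{i,r}$, and take $Y:=\{\ell_{i,2m}\}$. No edge at $\ell_{i,2m}$ was reversed. Hence $Y\subseteq N^-(x)$, and the in-neighbourhood of $\ell_{i,2m}$ is $X_{i-1}\cup(L_i\setminus Y)$. The out-neighbours of $x$ in this set are exactly the $2m+1$ vertices in~\eqref{eq:reversed}, each of weight $\kappa$. Therefore
\[
\kappa\,w(Z(x,Y))=(2m+1)\kappa^2=w(Y).
\]

Thus $c=1/\gamma\geq1+\kappa$, and we let $\kappa\to\kappa_0$. Finally, $\kappa_0>1.19$ because $2\cdot1.19^3<3.38=2\cdot1.19+1$.
\end{proof}

\section{Proof of Theorem~\ref{thm:complete}}\label{sec:complete}

We take the vertices of smallest out-degree as branch vertices and choose the paths greedily. The point is that if a vertex has lost an out-edge to an earlier path of length $3$, then that path also supplies it with an in-neighbour among the branch vertices. The two effects cancel when we estimate its out-degree.

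\begin{proof}[Proof of Theorem~\ref{thm:complete}]
We have $|T|\geq2\delta^+(T)+1\geq k$. Let $S$ be a set of $k$ vertices of smallest out-degree, so that $d^+(v)\leq d^+(a)$ whenever $v\in S$ and $a\notin S$. Use every edge of $T[S]$ as the path between its ends. We treat the remaining ordered pairs one at a time, each time adding a path of length $2$ or $3$ that consists of unused edges and has its interior outside $S$.

Suppose that this is impossible for a pair $(u,v)$. Let
\[
A:=\{a\in N^+(u):ua\text{ is unused}\},\qquad B:=\{b\in N^-(v):bv\text{ is unused}\}.
\]
Both sets are disjoint from $S$. At most $k-2$ of the paths chosen so far start at $u$, and only these paths use edges leaving $u$. Similarly, at most $k-2$ edges entering $v$ have been used. Writing $W:=V(T)\setminus B$, we obtain
\[
|A|\geq(3k-6)-(k-2)=2k-4,\qquad |W|\leq d^+(v)+k-1.
\]
A vertex of $A\cap B$ would give a path of length $2$, so $A\cup S\subseteq W$.

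The average in-degree of $T[A]$ is $(|A|-1)/2\geq k-5/2$. Hence some $a\in A$ has at least $k-2$ in-neighbours in $A$. Let $m:=|N^+(a)\cap B|$. Every edge $ab$ with $b\in B$ has been used, as otherwise we could take the path $uabv$. Both ends of such an edge lie outside $S$, so it is the middle edge of an earlier path. These $m$ paths have distinct first edges, all directed from $S$ to $a$ and all different from the unused edge $ua$. Thus $a$ has at least $m+1$ in-neighbours in $S$.

Counting the out-neighbours of $a$ in $B$ and in $W$ separately, we find that
\[
d^+(a)\leq m+\big(|W|-1-(k-2)-(m+1)\big)=|W|-k\leq d^+(v)-1.
\]
This contradicts the choice of $S$. So every pair receives a path, and these paths form a strong $2$-immersion.
\end{proof}

\section{Concluding remarks}\label{sec:conclusion}

The main question left open is the conjecture for immersions that need not be strong.

\begin{conjecture}[Gir\~ao and Hancock~\cite{GH}]\label{conj:GH}
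We have $f(k)=(2+o(1))k$.
\end{conjecture}

Theorem~\ref{thm:upper} gives $f(k)\leq9k-9$. Theorem~\ref{thm:lower} shows that any proof of the conjecture must allow paths to pass through branch vertices. We also point out that the conjecture is equivalent to an exact statement. The proofs of~\eqref{eq:module} and Lemma~\ref{lem:limit} apply unchanged to arbitrary $1$-immersions. So Conjecture~\ref{conj:GH} holds if and only if every tournament on $n$ vertices contains a $1$-immersion of a transitive tournament on at least $n/2$ vertices, that is, if and only if $f(k)\leq2k-1$ for \emph{every} $k$. A single tournament violating this bound would refute it.

For strong immersions we have not determined the optimal constant, and we have no reason to think that either of our bounds is sharp.

\begin{problem}
Determine $c=\lim_{k\to\infty}f_s(k)/k$. Is $c\leq3$?
\end{problem}

The value $3$ is a barrier for Lemma~\ref{lem:hall}. To see this, let $x$ maximise $\sigma(x):=w(N^+(x))+w(x)/2$, and let $Y\subseteq N^-(x)$ be non-empty. By averaging, some $y\in Y$ has $w(N^+(y)\cap Y)+w(y)/2\geq w(Y)/2$. This vertex sends an edge to $x$ and to every vertex of $N^+(x)\setminus Z(x,Y)$. Hence $\sigma(x)\geq\sigma(y)\geq\sigma(x)-w(Z(x,Y))+w(Y)/2$, and so the hypothesis of the lemma can hold only for $\kappa\leq2$.

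Finally, the least minimum out-degree that forces a strong $2$-immersion of a complete digraph on $k\geq3$ vertices in a tournament now lies between $k-1$ and $3k-6$. It would be interesting to know whether it is $(1+o(1))k$.

\end{document}
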